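# A short proof that the Hecke algebra of the Hessian group $G_{26}$ is free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin proved that the generic Hecke algebra of the complex reflection group $G_{26}$ is free of rank 1296 over its ring of definition. We give a short proof by hand. It rests on one congruence for the cube of the central braid, and on the symmetry that inverts the generators. The proof gives a basis in closed form, and freeness for $G_{25}$ follows.

## 1. Introduction

The Shephard–Todd group $W=G_{26}$ has order 1296. Its braid group is

$$B=\langle r,s,t \mid rsr=srs,\ \ stst=tsts,\ \ rt=tr\rangle ,$$

and $W$ is the quotient of $B$ by $r^3=s^3=t^2=1$ (see [BMR]). Let

$$R=\mathbb Z[a,b,c^{\pm1},d,e^{\pm1}].$$

The generic Hecke algebra $H$ is the quotient of the group algebra $RB$ by the relations

$$r^3=ar^2+br+c,\qquad s^3=as^2+bs+c,\qquad t^2=dt+e .$$

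Put $\Delta=rsr$, $\delta=\Delta^2$ and $z=(tsr)^3$. Define lists of 8 and 24 braids:

$$E=\{1,\delta\}\cup\{s^{\pm1}r^j : 0\le j\le 2\},\qquad F=\{r^iy : 0\le i\le 2,\ y\in E\}.$$

**Theorem.** *The algebra $H$ is a free $R$-module of rank $1296$. A basis is given by the $6\cdot24\cdot 9$ braids*

$$z^kx,\quad z^kxty\qquad(0\le k\le5,\ x\in F,\ y\in E).\tag{$*$}$$

### Previous results

Freeness was conjectured for all complex reflection groups by Broué, Malle and Rouquier [BMR]. I know of two written proofs for $G_{26}$ over $R$.

* Marin [M2, §4] gave a proof by hand. It runs through nineteen lemmas and propositions, most with several parts, and consists largely of word computations. He also reports an earlier unpublished computer verification by J. Müller.
* Chavli, Chlouveraki, Pfeiffer and Psaromiligkos [CCPP] recently reproved freeness for all exceptional groups by completing coset tables on a computer. Their programs are part of the proof.

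The argument of Etingof [E] works over a field of characteristic zero. It takes finite generation as an input, and for $G_{26}$ that input comes from [M2].

### What is new

The freeness statement is Marin's, and the contribution here is the proof. A single congruence (Lemma 3) and a symmetry argument (Proposition 4) replace the case analysis of [M2] and the machine computation of [CCPP]. No scalar other than $c$ and $e$ is inverted, and no result of either paper is used.

Apart from the presentation above, the only quoted result is the monodromy construction of [BMR], which holds for every complex reflection group. It is used, as in [M2], for the routine step from spanning to linear independence.

Several ideas come from earlier work. Marin [M2] uses bimodules over the subalgebra generated by $r$ and $s$, the involution $\phi$ below, and powers of $z$. Working first over $R[z^{\pm1}]$ goes back to Etingof and Rains [ER]. Bases arranged by powers of $z$ were found in rank two by Chavli [C], and by computer for $G_{26}$ in [CCPP].

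The shape of the basis is suggested by the group. The centre of $W$ has order 6. The quotient by the centre acts doubly transitively on the nine points of the Hessian configuration, with the image of $\langle r,s\rangle$ as a point stabiliser. So, up to the centre, there are only two double cosets, those of $1$ and $t$. We show that this description survives in $H$.

## 2. Preliminaries

### Braid identities

The relation $rsr=srs$ gives $\Delta r=s\Delta$ and $\Delta s=r\Delta$, so $\delta$ commutes with $r$ and $s$. It also gives

$$s^{-1}rs=rsr^{-1},\qquad \delta=(rs)^3=r^2sr^2s=rs^2rs^2. \tag{1}$$

Let $p=tsr$. Then $ps=rp$, so $p$ and $s$ generate $B$. Also $p^2=tst\Delta$, so $p^2r=sp^2$. Hence $z=p^3$ commutes with $s$, and is therefore central. Using $rt=tr$, we have

$$z=ts\cdot rtst\cdot\Delta=tstr\cdot st\cdot\Delta .$$

Since $z$ is central, these factors may be permuted cyclically. Thus

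$$rtst\,\Delta=z\,s^{-1}t^{-1},\qquad \Delta\,tstr=z\,t^{-1}s^{-1}. \tag{2}$$

In particular, $(rst)^3=\Delta\,tstr\cdot st=z$.

### Submodules

A product of $R$-submodules of $H$ means the $R$-span of the products of their elements. Let $U,S,V$ be the subalgebras generated by $r,s,t$ respectively. Because $c$ is a unit, $U$ and $S$ are each spanned by any three consecutive powers of the generator. Likewise

$$t^{-1}=e^{-1}(t-d),\qquad V=R+Rt=R+Rt^{-1}.$$

The elements of $U$ commute with those of $V$ and with $\delta$.

Let $A$ be the subalgebra generated by $r$ and $s$, and put

$$P=USU,\qquad M=AVA=A+AtA=A+At^{-1}A,\qquad M_{i,j}=\sum_{k=i}^{j}z^kM .$$

Each $M_{i,j}$ is an $A$-bimodule.

### The symmetry

The substitution

$$(r,s,t)\mapsto(r^{-1},s^{-1},t^{-1}),\qquad (a,b,c,d,e)\mapsto(-b/c,\,-a/c,\,1/c,\,-d/e,\,1/e)$$

respects the braid relations and sends each Hecke relation to a unit multiple of itself. It therefore defines a ring automorphism $\phi$ of $H$ with $\phi^2=1$. We have $\phi(z)=(rst)^{-3}=z^{-1}$, so

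$$\phi(M)=M,\qquad \phi(M_{i,j})=M_{-j,-i}.$$

## 3. Spanning

The first lemma is the well-known case of $G_4$ (see [BM, M1]). We include a proof.

**Lemma 1.** *We have $A=P+U\delta$.*

*Proof.* The $U$-bimodule $J=P+U\delta$ contains $1$. So it suffices to show $Js\subseteq J$, which follows from $SUs\subseteq J$ and $\delta S\subseteq J$.

For the first inclusion, write $S=Rs^{-1}+R+Rs$. By (1),

$$s^{-1}Us=rSr^{-1}\subseteq P,\qquad Us\subseteq P,\qquad sUs=Rs^2+R\,rsr+R\,r^{-2}\delta\subseteq J.$$

For the second, again by (1),

$$\delta S=R\delta+R\delta s^{-1}+R\delta s^{-2}=R\delta+R\,r^2sr^2+R\,rs^2r\subseteq J.\qquad\square$$

**Lemma 2.** *We have*

$$VPV\subseteq z^{-1}M+M+zAt^{-1}A\subseteq M_{-1,1}, \tag{3}$$

$$M^2\subseteq M_{-1,1}+A\,t\delta t\,A, \tag{4}$$

$$M^3\subseteq M_{-1,1}M+A\,t\delta t\delta t\,A. \tag{5}$$

*Proof.* We have $VPV=U(Vs^{-1}V+V+VsV)U$, and

$$Vs^{\pm1}V\subseteq M+R\,(tst)^{\pm1}.$$

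By (2), $tst\in zAt^{-1}A$ and $(tst)^{-1}\in z^{-1}AtA$. This proves (3).

In $M^2=AVAVA$ and $M^3=AVAVAVA$, replace each inner factor $A$ by $P+U\delta$. By (3), a term containing a factor $P$ lies in $M_{-1,1}$ in the first case, and in $M_{-1,1}M=MM_{-1,1}$ in the second.

The remaining terms are $AV\delta VA$ and $AV\delta V\delta VA$, because $U$ commutes with $V$ and $\delta$. Expanding $V=R+Rt$ puts them in $M+A\,t\delta t\,A$ and $M^2+A\,t\delta t\delta t\,A$ respectively. This proves (4) and (5). $\square$

The next lemma is the main computation.

**Lemma 3.** *Let $K=zM+z^2AVP$. There is a unit $g$ of $A$ such that*

$$g\,t\delta t\delta\equiv z^3t^{-1}\pmod K. \tag{6}$$

*Proof.* The module $K$ is stable under left multiplication by $A$ and right multiplication by $U$. All congruences in this proof are modulo $K$.

By (1) and $e=t^2-dt$,

$$e\,r^{-2}\,t\delta t=ts\,r^2(t^2-dt)\,st=tstr\,(rtst-d\,rst).$$

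Multiply by $\Delta$ on the left and by $\delta=\Delta^2$ on the right. Applying (2), and then $s^{-1}rs=rsr^{-1}$, gives

$$\begin{aligned}
e\,\Delta r^{-2}\,t\delta t\delta
&=z\,t^{-1}s^{-1}\,\bigl(z\,s^{-1}t^{-1}\Delta-d\,rst\,\delta\bigr)\\
&=z^2\,t^{-1}s^{-2}t^{-1}\Delta\;-\;d\,\bigl(z\,rt^{-1}st\,\delta\bigr)\,r^{-1}.
\end{aligned} \tag{7}$$

The second term on the right lies in $K$. Indeed, $t^{-1}=e^{-1}(t-d)$ and $z\,rst\,\delta\in zM$, so by (2)

$$z\,rt^{-1}st\,\delta\equiv e^{-1}z\,rtst\,\delta=e^{-1}z^2\,s^{-1}t^{-1}\Delta\in z^2AVP .$$

In the first term, substitute $s^{-2}=c^{-1}(s-a-bs^{-1})$. We have $z^2t^{-2}\Delta\in z^2VP$, and $z^2(tst)^{-1}\Delta\in zM$ by (2). So the first term is congruent to

$$c^{-1}z^2\,t^{-1}st^{-1}\Delta=c^{-1}e^{-2}z^2\,(tst-d\,ts-d\,st+d^2s)\,\Delta .$$

The three elements $ts\Delta=t\Delta r$, $st\Delta$ and $s\Delta$ lie in $AVP$. Hence (7) and (2) give

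$$e\,\Delta r^{-2}\,t\delta t\delta\equiv c^{-1}e^{-2}z^2\,tst\Delta=c^{-1}e^{-2}\,r^{-1}s^{-1}\,z^3t^{-1}.$$

Take $g=ce^3\,sr\Delta r^{-2}$. $\square$

**Proposition 4.** *We have $H=M+zM+\dots+z^5M$.*

*Proof.* Since $K\subseteq M_{1,2}$, congruence (6) gives $t\delta t\in M_{1,3}$. By (4), and then by applying $\phi$,

$$M^2\subseteq M_{-1,3},\qquad M^2\subseteq M_{-3,1}. \tag{8}$$

Thus $\sum_{k\in\mathbb Z}z^kM$ is a subalgebra. It contains $r,s,t$, so

$$H=\sum_{k\in\mathbb Z}z^kM. \tag{9}$$

To reduce this sum to six terms, we show that $M_{-2,3}$ is stable under $\phi$. Consider the $\phi$-stable $A$-bimodule

$$N=M_{-2,2}+M^2 .$$

By (8), both $z^{-1}M^2$ and $zM^2$ lie in $M_{-2,2}$. Hence

$$M_{-1,1}M\subseteq N. \tag{10}$$

By (8) again, $N\subseteq M_{-2,3}$. By (6), $z^3t^{-1}\in M^2+K\subseteq N$. Since $M=A+At^{-1}A$, it follows that

$$M_{-2,3}=N+z^3A. \tag{11}$$

Next, (3), (10) and $z^3t^{-1}\in N$ give

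$$Kt\subseteq zM^2+z^2AVPV\subseteq zM^2+M_{1,2}+z^3At^{-1}A\subseteq N .$$

Multiplying (6) on the right by $t$ therefore yields

$$g\,t\delta t\delta t\equiv z^3\pmod N .$$

Combining this with (11), and then using (5) and (10), we obtain

$$M_{-2,3}=N+z^3A=N+A\,t\delta t\delta t\,A=N+M^3 .$$

The right-hand side is stable under $\phi$. Consequently

$$M_{-2,3}=\phi(M_{-2,3})=M_{-3,2}=z^{-1}M_{-2,3}.$$

So $M_{-2,3}$ is stable under multiplication by both $z$ and $z^{-1}$. By (9) it equals $H$. Finally, $H=z^2H=M_{0,5}$. $\square$

Lemma 1 says that $A=\sum_{y\in E}Uy$, so $F$ spans $A$ over $R$. Since $t$ commutes with $U$, we also have

$$M=A+\sum_{y\in E}Aty .$$

By Proposition 4, the 1296 braids $(*)$ span $H$.

## 4. Linear independence

This step is standard [BMR, proof of Theorem 4.24], and we include it for completeness. It uses the monodromy of the Knizhnik–Zamolodchikov connection of $W$. For $G_{26}$, after a linear change of parameters, the result we need reads as follows. Let $\zeta$ be a primitive cube root of unity.

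**Fact** ([BMR, §4, Theorem 4.12]). *There are representations $\rho_\kappa\colon B\to \mathrm{GL}(\mathbb CW)$, depending holomorphically on $\kappa=(\kappa_0,\dots,\kappa_4)\in\mathbb C^5$, such that:*

* *$\rho_0$ is the regular representation of $W$;*
* *$\rho_\kappa(r)$ and $\rho_\kappa(s)$ are annihilated by $\prod_{j=0}^2(X-\zeta^j\exp\kappa_j)$;*
* *$\rho_\kappa(t)$ is annihilated by $(X-\exp\kappa_3)(X+\exp\kappa_4)$.*

The coefficients of these two polynomials determine a value $\theta(\kappa)\in\mathbb C^5$ of $(a,b,c,d,e)$, with $c,e\neq0$. So $\rho_\kappa$ extends to a representation of $H$ in which $f\in R$ acts by the scalar $f(\theta(\kappa))$. By continuity of the roots of a monic polynomial, $\theta$ maps every neighbourhood of $0$ onto a neighbourhood of $(0,0,1,0,1)$.

Let $h_1,\dots,h_{1296}$ be the braids $(*)$. They span $H$, so the operators $\rho_0(h_i)$ span the image of $\mathbb CW$ in its regular representation. That image has dimension 1296, so these operators are linearly independent. By continuity, the $\rho_\kappa(h_i)$ are linearly independent for all $\kappa$ near $0$.

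Suppose that $\sum f_ih_i=0$ in $H$, with $f_i\in R$. Applying $\rho_\kappa$ gives $f_i(\theta(\kappa))=0$ for all $\kappa$ near $0$. Each Laurent polynomial $f_i$ therefore vanishes on a nonempty open subset of $\mathbb C^5$, and so is zero. This proves the Theorem. $\blacksquare$

By base change, $(*)$ is a basis for every specialisation of $H$, in any characteristic. It is also a basis for the version of $H$ whose parameters are the roots of the Hecke relations.

## 5. The group $G_{25}$

The Theorem also gives freeness for the other Hessian reflection group, proved in [M1]. Let $R'=\mathbb Z[a,b,c^{\pm1}]$. The generic Hecke algebra $H'$ of $G_{25}$ is the quotient of the $R'$-group algebra of the four-strand braid group by the relations $\sigma_i^3=a\sigma_i^2+b\sigma_i+c$ for $i=1,2,3$.

**Corollary.** *The algebra $H'$ is a free $R'$-module of rank $648=|G_{25}|$.*

*Proof.* Form the skew group algebra $H'\oplus H'\tau$, where $\tau^2=1$ and $\tau\sigma_i\tau=\sigma_{4-i}$. Eliminating $\sigma_3=\tau\sigma_1\tau$ from its presentation gives the presentation of $H/(d,e-1)$, with $(r,s,t)=(\sigma_2,\sigma_1,\tau)$. So $(*)$ is an $R'$-basis of $H'\oplus H'\tau$.

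A word lies in $H'$ or in $H'\tau$ according as its degree in $t$ is even or odd. Since $z$ has degree 3 in $t$, exactly half of the braids $(*)$ have even degree. These form a basis of $H'$. $\square$
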